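\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,enumitem,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{conventions}[theorem]{Conventions}

\title[Spanning surfaces for alternating links in $B^4$]{Topological type and slope classify the spanning surfaces of an alternating link in the 4-ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify all spanning surfaces for a non-split, alternating link up to smooth isotopy rel.\ boundary in the 4-ball. Two nonorientable spanning surfaces are isotopic exactly when they have the same Euler characteristic and the same slope. The same is true of the nonorientable state surfaces of any connected link diagram. It follows that a linear plumbing with odd intersection form, bounded by a given lens space, is determined up to diffeomorphism by its second Betti number and signature.
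\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the isotopy problem for nonorientable surfaces pushed from the 3-sphere into the 4-ball.

\begin{conventions}
We work in the smooth category, and links are unoriented. A \emph{spanning surface} for a link $L$ is a compact surface $F\subset S^3$, possibly nonorientable, with $\partial F=L$ and no closed components. Its \emph{slope} is $\sum_i\operatorname{lk}(K_i,K_i')$, where the $K_i$ are the components of $L$ and $K_i'$ is the pushoff of $K_i$ along $F$. We write $F\simeq F'$ if $F$ and $F'$ are isotopic rel.\ boundary once pushed into $B^4$. Up to sign, the slope is the normal Euler number of the pushed-in surface, so it is preserved by $\simeq$. We write $T$ for the standard torus in $S^4$ and $P_+,P_-$ for the two standard projective planes.
\end{conventions}

\begin{theorem}\label{thm:main}
Let $F,F'$ be spanning surfaces for a non-split, alternating link $L$. Then $F\simeq F'$ if and only if $F$ and $F'$ have the same slope and are homeomorphic rel.\ $L$. In particular, nonorientable spanning surfaces for $L$ are classified in $B^4$ by Euler characteristic and slope.
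\end{theorem}

Most of the work goes into the following statement, in which the diagram need not be alternating.

\begin{theorem}\label{thm:states}
Two nonorientable state surfaces of a connected link diagram that have the same Euler characteristic and slope are isotopic rel.\ boundary in $B^4$.
\end{theorem}

\begin{corollary}\label{cor:plumb}
Let $X,X'$ be linear plumbings of disk bundles over spheres, bounded by the same oriented lens space $L(p,q)$ with $p\geq1$. If their intersection forms are odd and have equal rank and signature, then $X$ and $X'$ are diffeomorphic.
\end{corollary}

\begin{corollary}\label{cor:unknot}
Push two spanning surfaces for a non-split, alternating link into opposite hemispheres of $S^4$. Their union is smoothly unknotted, meaning that it is a (possibly empty) connected sum of copies of $T$, $P_+$ and $P_-$.
\end{corollary}

Livingston \cite{Liv} asked whether Seifert surfaces of equal genus for a knot must become isotopic in $B^4$. Hayden, Kim, Miller, Park and Sundberg \cite{HKMPS} showed that they need not. Kim, Miller and Yoo \cite{KMY} showed that they do for non-split, alternating links, which is the orientable case of Theorem \ref{thm:main}. We settle the nonorientable version of the problem for these links.

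The closest earlier work on that version is by Adams and Kindred \cite{AK}. They determined which combinations of Euler characteristic, orientability and slope occur among the spanning surfaces of an alternating link. By Theorem \ref{thm:main}, each nonorientable entry in their list is a single isotopy class in $B^4$. This is false in $S^3$. For example, the linear plumbings of bands with $(-2,3,2,3)$ and with $(2,3,-2,2)$ half twists span the same two-bridge knot and have the same slope, but they are not isotopic in its exterior \cite{HT}.

General results on nonorientable surfaces in dimension four give weaker conclusions. Baykur and Sunukjian \cite{BS} obtain smooth isotopies after adding an unspecified number of tubes. Conway, Orson and Powell \cite{COP} obtain topological isotopies when the boundary is a knot of determinant one, which excludes all nontrivial alternating knots. Smooth unknotting fails for nonorientable surfaces in $S^4$ with cyclic knot group \cite{FKV}, so Corollary \ref{cor:unknot} is not an instance of a general principle.

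Our method comes from \cite{KMY}: find a band common to the two surfaces, remove it, and induct, using that an isotopy in $B^4$ always extends over the band. (Induction by removing bands goes back to Gabai \cite{Gab}.) Kim, Miller and Yoo find their band by passing to disjoint surfaces in the Kakimizu complex and applying Kindred's crossing tube lemma \cite{Kin}. That route is closed to us, since the interior of a nonorientable spanning surface meets that of every other spanning surface. A lemma of \cite{AK} reduces the problem to state surfaces, but two state surfaces with the same invariants may differ at every crossing. We find a common band running across \emph{two} crossings. Removing it takes us out of the class of alternating links, which is why we prove Theorem \ref{thm:states} for all diagrams. Removing bands can also make the surfaces orientable and no longer isotopic, so we keep one band in reserve throughout the induction.

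\section{Tubes and state surfaces}

Write $B^4=B'\cup(S^3\times[0,1])$ with $\partial B'=S^3\times\{0\}$. We push in a spanning surface $F$ for $L$ as $(F\times\{0\})\cup(L\times[0,1])$.

A band $b$ attached to $L$ defines a saddle cobordism, and $F\cup b$ denotes the pushed-in surface followed by this cobordism. The band may pass through the interior of $F$ in $S^3$. If it does not, then $F\cup b$ is the push-in of the evident spanning surface. Disjoint bands can be attached in either order. A \emph{band cobordism} is a composition $C$ of saddle cobordisms and traces of isotopies. The principle we take from \cite{KMY} is that
\begin{equation}\label{eq:glue}
F\simeq F'\quad\text{implies}\quad F\cup C\simeq F'\cup C.
\end{equation}
Whenever we isotope a link, we carry all surfaces that it bounds along the same isotopy.

A \emph{cord} for a surface $\Sigma$ in a 4-manifold is an arc meeting $\Sigma$ exactly in its ends. We use the following facts \cite{Boy,Kam}. Homotopic cords are isotopic. Up to isotopy there are two ways to add a tube to $\Sigma$ along a given cord, according to how the tube matches local orientations at the two ends. Along a small trivial cord they give $\Sigma\#T$ and $\Sigma\#P_+\#P_-$. Finally, a band followed by its dual band is a tube along the core of the band.

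The next lemma is standard; compare \cite{BS} and \cite[Lemma 3.1]{KMY}.

\begin{lemma}\label{lem:tube}
Let $\Sigma=F\cup C$, where $F$ is a connected spanning surface and $C$ is a band cobordism. Adding a tube to $\Sigma$ gives $\Sigma\#T$ or $\Sigma\#P_+\#P_-$. If the result is nonorientable, then it is isotopic rel.\ boundary to $\Sigma\#P_+\#P_-$.
\end{lemma}

\begin{proof}
The surface $\Sigma$ is built from one disk by attaching bands, so $\pi_1(B^4\setminus\Sigma)$ is generated by a meridian and every cord is trivial. If $\Sigma$ is nonorientable, carrying one end of the cord around an orientation-reversing loop exchanges the two tubes. If $\Sigma$ is orientable, so is $\Sigma\#T$.
\end{proof}

We also need a version for disconnected surfaces, where the group is not cyclic.

\begin{lemma}\label{lem:turn}
Let $F$ be a spanning surface with two components $F_1,F_2$, and let $\rho\subset S^3$ be an arc from $\partial F_1$ to $\partial F_2$ with interior disjoint from $F$. Let $k$ be either empty or a band with both ends on $\partial F_1$, whose core misses the interior of $F_1$ and crosses $F_2$ at most once. If $F_1\cup k$ is nonorientable, then the two tubes along $\rho$ give isotopic surfaces when added to $F\cup k$.
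\end{lemma}

\begin{proof}
Call a cord from $F_1\times\{0\}$ to $F_2\times\{0\}$ \emph{inner} if its interior lies in the interior of $B'$. This open ball misses the surface, so all inner cords are isotopic. Pushing $\rho$ down the collar makes it inner. It suffices to move the end on $F_1$ around an orientation-reversing loop, with the other end fixed, through a family of cords that starts and finishes with an inner cord.

If $F_1$ is nonorientable, we can use inner cords throughout. Otherwise take a loop running once along the core of $k$, which lies at a positive level of the collar. While the moving end is on this core, let the cord drop vertically to level $0$ and continue through $B'$. This fails only at the point $q$, if there is one, where the core crosses $F_2$. Choose the fixed end to be $(q,0)$. Just before the moving end is above $q$, the cord passes beside $F_2\times\{0\}$ and reaches $(q,0)$ from below. Swing it about $F_2$ in the normal plane at $(q,0)$ until it is the vertical segment from $k$ down to $(q,0)$. This segment is itself a cord. The same motion on the other side of $F_2$, run backward, continues the family past $q$.
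\end{proof}

\begin{definition}
Let $D\subset S^2$ be a diagram with $n$ crossings. A \emph{state} $x$ assigns to each crossing a \emph{type}, $A$ or $B$, specifying one of its two smoothings. Smoothing every crossing gives $|x|$ circles. The \emph{state surface} $F_x=F_x(D)$ consists of disjoint disks below $S^2$ bounded by these circles, together with a half-twisted band at each crossing. Two states are \emph{balanced} if they have the same number of circles and the same number of crossings of type $A$.
\end{definition}

We have $\chi(F_x)=|x|-n$, and the slope of $F_x$ is twice the number of crossings of type $A$ plus a constant depending on $D$ \cite[\S3]{AK}. So $x,y$ are balanced exactly when $F_x,F_y$ have the same Euler characteristic and slope. The surface $F_x$ is connected exactly when $D$ is.

A \emph{summand} of $D$ is the part of $D$ in a disk whose boundary meets $D$ in two points. We allow a summand to have no crossings. To \emph{slide} a summand through an adjacent crossing is to sweep the other strand of that crossing over or under it. The following facts are well known, and we record them in the form we need.

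\begin{lemma}\label{lem:moves}
Let $x$ be a state of a diagram $D$, and let $\rho$ be an arc in a face of $D$ with its ends on edges.
\begin{enumerate}[label=(\alph*)]
\item Let $D'$ result from attaching a flat band $b$ along $\rho$. If the ends of $\rho$ lie on different circles of $x$, then $F_x(D')\simeq F_x(D)\cup b$.
\item Perform a Reidemeister II move along $\rho$. There are two extensions of $x$ giving the new crossings different types: $x^{\parallel}$, which has the same circles as $x$, and $x^{\circ}$, in which the new bigon is a circle. The surface $F_{x^\parallel}$ is $F_x$ with a tube along $\rho$. If both ends of $\rho$ lie on one circle of $x$, then $F_{x^\circ}\simeq F_x$. Otherwise $F_{x^\circ}$ is also $F_x$ with a tube along $\rho$.
\item Let $x'$ result from changing the type of a crossing that joins different circles of $x$. Then $F_{x'}\simeq F_x\#P_\pm$. Changes from $A$ to $B$ give one sign, and changes from $B$ to $A$ give the other.
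\item Each of the following isotopies carries $F_x$ to the corresponding state surface of the new diagram, up to $\simeq$: turning $D$ over; turning a summand over; sliding a summand; untwisting a crossing whose $x$-smoothing disconnects $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The band and the two disks it joins form a disk, whose interior can be pushed below $S^2$. Systems of disjoint disks in a 3-ball are determined up to isotopy by their boundaries.

(b) Join the two sheets at the ends of $\rho$ by a tube and let them overlap. Widening the tube until it fills the overlap produces the two new bands of $F_{x^\parallel}$, as in \cite{BFK}. In $F_{x^\circ}$, the bigon and its two bands form a strip, which becomes flat when the Reidemeister move is undone. Thus $F_{x^\circ}\simeq F_x(D')\cup b^*$, where $D'$ and $b$ are as in (a) and $b^*$ is dual to $b$. If both ends of $\rho$ lie on one circle, apply (a) to $b^*$. Otherwise apply (a) to $b$, obtaining $F_x(D)\cup b\cup b^*$.

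(c) Any two of the three tangles given by a crossing and its smoothings are related by a standard band move. By \cite[Lemma 7.2]{KM}:
\begin{equation}\label{eq:triangle}
\parbox{.8\textwidth}{Passing from one of these tangles to another by way of the third gives the direct saddle cobordism, connected summed with $P_+$ or $P_-$.}
\end{equation}
(The second band and the middle of the first form a M\"obius band with one half twist, which a band slide splits off.) By (a), $F_{x'}$ is obtained from the surface $F_x$ less its band at the crossing by such a two-step passage. The slope determines the sign.

(d) Disks below $S^2$ can be rotated through $B'$ to disks above $S^2$, which proves the first claim. A summand displays $F_x$ as a boundary sum of two state surfaces. After pushing in, one of them lies in an arbitrarily small 4-dimensional neighborhood of a point of the link. This neighborhood can be rotated about the link or moved along it, which proves the other claims.
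\end{proof}

In particular, suppose we add a kink to a connected diagram. Smoothing the kink so as to create a circle leaves the state surface unchanged. The other smoothing adds $P_+$ or $P_-$, according to the handedness of the kink.

We use the alternating hypothesis only through the next result. Here \emph{incompressible} means that there is no embedded compressing disk. A \emph{meridianal boundary compression} \cite[\S2]{AK} of a spanning surface $F$ splits off, as a boundary summand, an unknotted M\"obius band with one half twist. It therefore writes $F\simeq F'\#P_\pm$ for a spanning surface $F'$ of the same link.

\begin{lemma}[Adams--Kindred {\cite[Lemma 5.1, Corollary 5.2]{AK}}]\label{lem:AK}
Every spanning surface $F$ for a non-split, alternating link $L$ is connected. Suppose $F$ is incompressible and has no meridianal boundary compression, and let $D$ be a reduced alternating diagram of $L$ with at least one crossing. Then $F$ can be isotoped to contain, at some crossing of $D$, the half-twisted band associated to one of the two smoothings.
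\end{lemma}

\section{Proof of Theorem \ref{thm:main}}

We begin by reducing to state surfaces. This is the induction of \cite[Theorem 5.3]{AK}, with \eqref{eq:glue} used to keep track of isotopy classes.

\begin{lemma}\label{lem:normal}
Let $D$ be a connected alternating diagram of $L$, and let $F$ span $L$. Then for some state $x$ of $D$, the surface $F$ is isotopic rel.\ boundary in $B^4$ to a connected sum of $F_x$ with copies of $T$, $P_+$ and $P_-$.
\end{lemma}

\begin{proof}
The link $L$ is non-split \cite{Men}, so $F$ is connected and $\chi(F)\le1$. We induct downward on $\chi(F)$, for all diagrams at once. By Lemma \ref{lem:moves}(d) we may take $D$ to be reduced.

Suppose $F$ compresses. If the result is connected, apply the inductive hypothesis and Lemma \ref{lem:tube}. Otherwise the result consists of a spanning surface $F'$ and a closed surface $S$ of positive genus. Pushing $S$ into $B'$ shows that $F\simeq F'\#S$. A closed surface lying in $S^3$ is a sum of standard tori in $S^4$ (see \cite[Lemma 3.1]{KMY}), so the inductive hypothesis applies again. It also applies if $F$ has a meridianal boundary compression.

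Now assume $F$ has neither kind of compression. If $D$ has no crossings, an innermost circle and outermost arc argument with a disk bounded by $L$ shows that $F$ is the standard disk. Otherwise Lemma \ref{lem:AK} gives $F=F'\cup b$, where $b$ is a crossing band and $F'$ spans a smoothing of $D$. That smoothing is alternating, and it is connected because $D$ is reduced. Apply the inductive hypothesis to $F'$ and reattach $b$.
\end{proof}

It remains to compare state surfaces. Given states $x,y$ of a connected diagram $D$, a \emph{cutting arc} is an arc in a face of $D$ such that surgery along it leaves $D$ connected and splits a circle of $x$ and a circle of $y$. The name and the outermost arc argument below are adapted from Kim's work on Turaev surfaces \cite{Kim}.

Suppose $x$ and $y$ differ at every crossing. At each crossing, the arcs of $x$ run along two opposite corners and those of $y$ run along the other two. So each end of an edge has an $x$-corner on exactly one side. Call the edge \emph{straight} if this is the same side at both ends. The definition of the two smoothings gives the following rule.
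\begin{equation}\label{eq:rule}
\parbox{.8\textwidth}{An edge from an overcrossing to an undercrossing is straight exactly when its ends have the same type in $x$. An edge between two overcrossings is straight exactly when its ends have different types in $x$.}
\end{equation}

\begin{lemma}\label{lem:edge}
Let $x,y$ be states of a connected diagram $D$ that differ at every crossing. Suppose both types occur in $x$ and there is no cutting arc. Then after sweeping an understrand beneath some summands, $D$ has a straight edge between two overcrossings.
\end{lemma}

\begin{proof}
Write $D$ as a connected sum of prime diagrams, which we call factors. For each factor $Z$, we recover $D$ by inserting a summand into each edge of $Z$. A cutting arc for $Z$ would give one for $D$.

We claim that every edge of $Z$ is straight. Draw the circles of $x$ and $y$ close to $Z$, pushed slightly into their corners. The two families then cross once at each edge that is not straight, and nowhere else. Suppose a circle $\gamma$ of $x$ meets the circles of $y$. In a disk bounded by $\gamma$, choose an outermost arc of a circle of $y$. Its ends correspond to two distinct edges of $Z$ that lie on one circle of $x$ and on one circle of $y$. Between them $\gamma$ follows only straight edges, so it stays in one face. Join the two edges by an arc in this face. Surgery along the arc splits both circles, and it does not disconnect $Z$ because $Z$ is prime. This is a cutting arc, a contradiction.

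If some factor $Z$ is not alternating, then by counting ends of edges it has an edge between two overcrossings. These have different types by \eqref{eq:rule}. Sweep the understrand at one of them beneath the summand inserted in that edge. This gives the required edge of $D$.

If every factor is alternating, then by \eqref{eq:rule} each has crossings of only one type. Some edge of $D$ joins crossings of different types, and these lie in different factors $Z,Z'$. Then $D$ is a cyclic chain of three summands $U,U',U''$. Here $U$ is $Z$ cut open along an edge, with summands inserted in its other edges, $U'$ is obtained in the same way from $Z'$, and $U''$ is what remains. Each of $U,U'$ begins with an overcrossing at exactly one of its two ends. Take the understrand of this crossing of $U$ and sweep it along the chain, out of $U$ and beneath any summands in the way, until it is next to the overcrossing end of $U'$. We obtain adjacent overcrossings of different types, and \eqref{eq:rule} applies.
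\end{proof}

We will prove Theorem \ref{thm:states} in a stronger form suited to induction. A band lies \emph{above} $D$ if its ends are on edges of $D$ and the rest of it lies above the projection sphere, passing over every strand it crosses. Bands \emph{below} $D$ are defined similarly.

\begin{definition}
A \emph{configuration} $(D,x,y,k)$ consists of a connected diagram $D$, balanced states $x,y$, and a band $k$ above or below $D$, such that at least one of $F_x\cup k$ and $F_y\cup k$ is nonorientable. We allow $k$ to be empty. The configuration is \emph{good} if
\[F_x\cup k\cup C\simeq F_y\cup k\cup C\]
for every band cobordism $C$ for which both of these surfaces are nonorientable.
\end{definition}

\begin{proposition}\label{prop:good}
Every configuration is good.
\end{proposition}

\begin{proof}
Let $D$ have $n$ crossings. We induct on the pair $(n,b_1(F_x))$, ordered lexicographically. If $n=0$, then $x=y$ and there is nothing to prove.

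If $F_x$ or $F_y$ is nonorientable, we may regard $k$ as part of $C$. We may also turn $D$ over. So we assume that
\begin{equation}\label{eq:normalize}
\text{either $k$ is empty, or $k$ lies above $D$ and both $F_x$ and $F_y$ are orientable.}
\end{equation}

\smallskip\noindent\textbf{Removing a common band.}
Suppose $D'$ is a connected diagram with balanced states $x',y'$ of smaller complexity, and $b$ is a band above or below $D'$ such that
\[F_x\simeq F_{x'}\cup b\qquad\text{and}\qquad F_y\simeq F_{y'}\cup b.\]
Suppose also that $k$, if nonempty, lies above $D'$ and misses $b$. We claim that $(D,x,y,k)$ is then good.

If $k$ is empty, apply the inductive hypothesis to $(D',x',y',b)$. If $k$ is nonempty, then $F_{x'}$ is connected and $F_{x'}\cup b$ is orientable, so each orientation of $F_{x'}$ extends over $b$. Hence $F_{x'}\cup k$ is orientable exactly when $F_x\cup k$ is, and likewise for $y$. So $(D',x',y',k)$ is a configuration, and we apply the inductive hypothesis to it with the cobordism $b\cup C$.

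\smallskip\noindent\textbf{Case 1: $x$ and $y$ agree at some crossing.}
If the common smoothing leaves $D$ connected, then the crossing band, pushed slightly upward, is a common band. Otherwise the crossing is nugatory. Sweep its understrand beneath the summand on one side of it, and remove the resulting kink. The band $k$ stays above the diagram. By Lemma \ref{lem:moves}(d) we have the same surfaces on a diagram with $n-1$ crossings.

\smallskip\noindent\textbf{Case 2: there is a cutting arc.}
Let $D'$ result from surgery along the arc. By Lemma \ref{lem:moves}(a) the dual band, pushed slightly upward, is a common band. Passing to $D'$ preserves $n$ and lowers $b_1$.

\smallskip
From now on, $x$ and $y$ differ at every crossing. Since they are balanced, both types occur in $x$. Apply Lemma \ref{lem:edge}. By Lemma \ref{lem:moves}(d), its sweeps preserve the surfaces and the complexity, and they keep $k$ above $D$. By Case 2 we may assume there is still no cutting arc.

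We now have a straight edge $m$ between overcrossings $c,c'$ of different types. Label the ends of the two understrands $l,r,l',r'$ as in Figure \ref{fig:move}, with the $x$-corners of $m$ on the left. Thus a circle of $x$ runs along $l,m,l'$, and a circle of $y$ runs along $r,m,r'$. Consider the following two conditions, which are exchanged when we exchange $x$ and $y$.
\begin{itemize}
\item[(R)] The ends $r$ and $r'$ lie on the same circle of $x$.
\item[(L)] The ends $l$ and $l'$ lie on the same circle of $y$.
\end{itemize}
If (R) holds, surgery along the arc from $r$ to $r'$ parallel to $m$ splits a circle in both states. This is not a cutting arc, so the surgery disconnects $D$. Hence $r,r'$ are the two ends of a summand $D_R$ not containing $c,c'$. Similarly, if (L) holds, then $l,l'$ are the ends of a summand $D_L$.

\begin{figure}[ht]
\begin{tikzpicture}[scale=.95]
\draw[thick] (0,-1.2)--(0,1.2);
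\foreach \h in {-.55,.55}{
\draw[thick] (-1.5,\h)--(-.12,\h);
\draw[thick] (.12,\h)--(1.5,\h);}
\node[left] at (-1.5,-.55){$l$}; \node[left] at (-1.5,.55){$l'$};
\node[right] at (1.5,-.55){$r$}; \node[right] at (1.5,.55){$r'$};
\node[right] at (0,0){$m$};
\node at (.25,-.8){$c$}; \node at (.28,.85){$c'$};
\node at (0,-1.6){$D$};
\begin{scope}[xshift=6cm]
\fill[gray!35] (-.84,-.13) rectangle (-.1,.13);
\fill[gray!35] (.1,-.13) rectangle (.84,.13);
\draw[thick] (0,-1.2)--(0,1.2);
\draw[thick] (-1.5,-.55)--(-1.35,-.55) arc (-90:90:.55)--(-1.5,.55);
\draw[thick] (1.5,-.55)--(1.35,-.55) arc (270:90:.55)--(1.5,.55);
\node at (.45,.38){$b$};
\node at (0,-1.6){$D'$};
\end{scope}
\end{tikzpicture}
\caption{Attaching the flat band $b$, which passes under $m$, turns $D'$ into $D$.}\label{fig:move}
\end{figure}

\smallskip\noindent\textbf{Case 3: neither (R) nor (L) holds.}
Let $D'$ and $b$ be as in Figure \ref{fig:move}, and let $x',y'$ be the restrictions of $x,y$ to $D'$. Since (R) fails, $m$ and the right-hand arc of $D'$ lie on one circle of $x'$. Push the right-hand arc under $m$ by a Reidemeister II move, shortening $b$ as we go. By Lemma \ref{lem:moves}(b), this carries $F_{x'}$ to $F_{(x')^\circ}$. Now $b$ is a flat band in a face, joining the bigon circle to another circle. Attaching it gives the diagram $D$ with the state $x$. By Lemma \ref{lem:moves}(a), $F_x\simeq F_{x'}\cup b$.

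Since (L) fails, $m$ and the left-hand arc lie on one circle of $y'$. Pushing that arc under $m$ instead shows that $F_y\simeq F_{y'}\cup b$, for the same band $b$. The three arcs lie in one component of $D'$, so $D'$ is connected. Each state has lost one circle and one crossing of each type, so $x',y'$ are balanced. Finally, $b$ lies below $D'$, so it misses $k$. Thus $b$ is a common band.

\smallskip
In the remaining cases we may assume (R) holds. Sweep the overstrand at $c$ across $D_R$. This leaves a bigon at $c,c'$, which we remove by a Reidemeister II move. Call the result $D_0$. It has $n-2$ crossings, and it has states $x_0,y_0$ with
\[x=x_0^{\parallel},\qquad y=y_0^{\circ}.\]
Let $\rho$ be the arc along which the Reidemeister move is redone. Its ends lie on one circle of $y_0$ exactly when (L) fails. Fix a band cobordism $C$ for which $F_x\cup k\cup C$ and $F_y\cup k\cup C$ are nonorientable.

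\smallskip\noindent\textbf{Case 4: (R) holds and (L) fails.}
Here $D_0$ is connected. By Lemma \ref{lem:moves}(b), $F_y\simeq F_{y_0}$, while $F_x$ is $F_{x_0}$ with a tube. Lemma \ref{lem:tube} gives
\[F_x\cup k\cup C\simeq(F_{x_0}\#P_+\#P_-)\cup k\cup C.\]
Since $|x_0|=|y_0|+2>1$, some crossing of $D_0$ joins different circles of $x_0$. By Lemma \ref{lem:moves}(c), changing its type in $x_0$ accounts for one of the two projective planes. Account for the other by adding a kink, smoothed so as to add that projective plane to the first surface and nothing to the second. We obtain a connected diagram $D_1$ with $n-1$ crossings and states $x_1,y_1$ such that
\[F_{x_1}\simeq F_{x_0}\#P_+\#P_-,\qquad F_{y_1}\simeq F_{y_0}.\]
These surfaces have the same Euler characteristic and slope, and the first is nonorientable. So $(D_1,x_1,y_1,\emptyset)$ is a configuration. Apply the inductive hypothesis to it with the cobordism $k\cup C$.

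\smallskip\noindent\textbf{Case 5: both (R) and (L) hold.}
This case is symmetric in $x$ and $y$, so we choose notation such that $F_x\cup k$ is nonorientable. The diagram $D_0$ has two components. One, $D_M$, contains $m$. The other, $D_N$, is formed by joining $D_L$ to $D_R$. By Lemma \ref{lem:moves}(b), $F_x$ and $F_y$ are obtained from $F_{x_0}$ and $F_{y_0}$ by adding tubes along $\rho$.

We must follow $k$ as the overstrand sweeps across $D_R$. If $k$ has no end on $D_R$, it stays above the diagram. If both ends are on $D_R$, first isotope $k$ within the upper ball into a thin layer over $D_R$, and let the strand sweep over this layer. Again $k$ lies above $D_0$. If exactly one end is on $D_R$, the strand catches $k$ once. Afterward $k$ passes under $m$ once and otherwise lies above $D_0$. So the core of $k$ crosses $F_{x_0}$ at most once. If it does cross, then it crosses the component belonging to $D_M$, and $k$ has an end on $D_N$.

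\emph{Suppose that $k$ is empty or has both ends on one component of $D_0$.} If $k$ is empty, let $F_1$ be a nonorientable component of $F_{x_0}$; one exists because $F_x$ is nonorientable. Otherwise let $F_1$ be the component to which $k$ is attached. The other component is then orientable by \eqref{eq:normalize}, so $F_1\cup k$ is nonorientable. In either situation Lemma \ref{lem:turn} applies. Put $z=x_0^\circ$. Both $F_x$ and $F_z$ are obtained from $F_{x_0}$ by adding a tube along $\rho$, so
\[F_x\cup k\simeq F_z\cup k.\]
Undo the sweep and regard $z$ as a state of $D$. Then $(D,z,y,k)$ is a configuration of the same complexity that satisfies \eqref{eq:normalize}. The states $z$ and $y$ agree at $c$, so Case 1 finishes the argument.

\emph{Suppose instead that $k$ joins $D_M$ to $D_N$.} The boundary of a thin ball around $D_N$ misses the link and meets $k$ in one arc. So $F_{x_0}\cup k$ and $F_{y_0}\cup k$ are boundary sums along the same band. Shrink this ball and draw it along $k$ to $D_M$. By Lemma \ref{lem:moves}(a) and the proof of (d), the two surfaces become state surfaces $F_{x_1},F_{y_1}$ of a connected sum $D_1$ of the diagrams $D_M$ and $D_N$. By Lemma \ref{lem:tube},
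\[F_x\cup k\cup C\simeq(F_{x_1}\#P_+\#P_-)\cup C,\qquad F_y\cup k\cup C\simeq(F_{y_1}\#P_+\#P_-)\cup C.\]
Realize $P_+$ by a kink, smoothed in the same way in both states. Realize $P_-$ by a small half-twisted band added to the start of $C$. We now have balanced states with nonorientable state surfaces on a connected diagram with $n-1$ crossings, and the inductive hypothesis applies.
\end{proof}

Theorem \ref{thm:states} is the case of Proposition \ref{prop:good} in which $k$ is empty and $C$ is trivial. The main theorem follows.

\begin{mainthm}
Spanning surfaces $F,F'$ for a non-split, alternating link $L$ satisfy $F\simeq F'$ if and only if they have the same slope and are homeomorphic rel.\ $L$.
\end{mainthm}

\begin{proof}
The conditions are necessary. Conversely, fix a connected alternating diagram $D$ of $L$. By Lemma \ref{lem:normal}, $F$ and $F'$ are connected sums of state surfaces $F_x$ and $F_y$ with copies of $T$ and $P_\pm$.

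If $F,F'$ are orientable, they can be oriented so as to induce the same orientation of $L$. Then $x$ and $y$ are both the Seifert state for this orientation, and the summands are equal numbers of tori. This recovers the theorem of \cite{KMY}.

If $F,F'$ are nonorientable, use Lemma \ref{lem:tube} to replace each $T$ by $P_+\#P_-$. For each projective plane in either sum, add a kink to $D$. Smooth it so that it contributes that projective plane to its own surface and nothing to the other. Now $F$ and $F'$ are nonorientable state surfaces of one connected diagram, and Theorem \ref{thm:states} gives $F\simeq F'$.
\end{proof}

\begin{remark}
Theorem \ref{thm:main} fails for general knots. The genus one pair in \cite{HKMPS} has symmetrized Seifert forms that are even, definite and not isometric. Add the same half-twisted M\"obius band to both surfaces, with its sign chosen so that the Gordon--Litherland forms stay definite. The original forms are the orthogonal complements of the vectors of square $\pm1$, so the new forms are not isometric either. These are the intersection forms of the double branched covers \cite{GL}. So the resulting nonorientable surfaces are not isotopic in $B^4$, although they have the same Euler characteristic and slope.
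\end{remark}

We turn to the two corollaries.

\begin{proof}[Proof of Corollary \ref{cor:plumb}]
The linear plumbing with weights $a_1,\dots,a_n$ is the double cover of $B^4$ branched along a linear plumbing of unknotted bands with $a_1,\dots,a_n$ half twists \cite{AkK}. This surface spans a two-bridge link, has first Betti number $n$, and is nonorientable exactly when some $a_i$ is odd. A two-bridge link is determined by its oriented double branched cover, and it is non-split and alternating when $p\ge1$ \cite[Chapter 12]{BZ}. So $X$ and $X'$ are branched along nonorientable spanning surfaces $F,F'$ of equal Euler characteristic for one such link. By \cite{GL}, the signature of the cover plus half the normal Euler number of the surface depends only on the link. Hence $F$ and $F'$ have equal slopes. By Theorem \ref{thm:main} they are isotopic, and their covers are diffeomorphic.
\end{proof}

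\begin{proof}[Proof of Corollary \ref{cor:unknot}]
By Lemma \ref{lem:normal}, we may assume that the surfaces are state surfaces $F_x,F_y$ of one connected diagram. Their union has a movie in which the circles of $x$ are born, two band moves occur at each crossing, and the circles of $y$ die. Where $x$ and $y$ agree, the two moves form a tube along an arc in $S^2$. Where they differ, \eqref{eq:triangle} replaces the two moves by a planar saddle and a summand $P_\pm$.

Set these summands aside. The births, planar saddles and deaths form a closed surface $S$ in a standard 3-sphere in $S^4$, and the tubes run along arcs in this 3-sphere. Choose some of the arcs so that they join the components of $S$ in a tree. Pushing a leaf component off the 3-sphere displays it as a connected summand, and it is a sum of standard tori. By induction on the number of components, $S$ with the chosen tubes is a sum of standard tori. Its knot group is cyclic, so each remaining tube adds $T$ or $P_+\#P_-$, as in Lemma \ref{lem:tube}.
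\end{proof}

\section{Further open questions}

Theorem \ref{thm:states} holds for all connected diagrams, so extending Theorem \ref{thm:main} to other links is a matter of extending Lemma \ref{lem:normal}.

\begin{question}
Does the conclusion of Lemma \ref{lem:normal} hold for every connected adequate diagram?
\end{question}

Plumbings of spheres along trees are also double covers branched along spanning surfaces, but the links involved need not be alternating.

\begin{question}
Suppose two plumbings of spheres along trees bound the same oriented rational homology sphere and have odd intersection forms of equal rank and signature. Must they be diffeomorphic?
\end{question}

\end{document}
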